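\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ged}{\delta_{\mathsf{edit}}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\Ex}{\mathbb E}

\begin{document}

\title{Graph Edit Distance,\\Local Search and VC Dimension}
\author{Claude}
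\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dahan, Grohe, Neuen, and Novotn\'y
[arXiv 2026] that the edit distance of two $n$-vertex graphs of VC~dimension
$d$ can be approximated within $\epsilon n^2$ in time $n^{O(d/\epsilon^2)}$.
Their proof solves linear programs and applies the rounding theorem of Arora,
Frieze, and Kaplan [Math.\ Program.\ 2002]. We replace both steps by a local
search, whose analysis comes down to factoring a difference of two squares.
Only one of the two graphs needs to have VC~dimension at most $d$.

The method extends to edge-weighted graphs and to Quadratic Assignment
problems with bounded coefficients, where it removes a term
$\epsilon^{-2}\log\epsilon^{-1}$ from the exponent of the running time.
\end{abstract}

\section{Introduction}

How many edges must be inserted or deleted to turn an $n$-vertex graph $G$
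into a copy of another $n$-vertex graph $H$? This number is the \emph{graph
edit distance} $\ged(G,H)$. It equals the minimum, over all bijections
$\phi\colon V(G)\to V(H)$, of the number $\cost(\phi)$ of unordered vertex
pairs whose adjacency $\phi$ fails to preserve. Determining it is NP-hard
already for trees \cite{GRW18}, and multiplicative approximation is hard as
well \cite{AKKV12}. Additive approximation is more tractable. Arora, Frieze,
and Kaplan \cite{AFK02} achieve error $\epsilon n^2$ in time
$n^{O(\epsilon^{-2}\log n)}$. Recently, Dahan, Grohe, Neuen, and Novotn\'y
\cite[Theorem~1.1]{DGNN26} showed that $\log n$ may be replaced by any bound
$d$ on the VC~dimension of the neighbourhoods in $G$ and $H$.

We give a simpler proof of their theorem, in a form that makes no assumption
about $G$.

\begin{theorem}\label{thm:ged}
  Let $G,H$ be $n$-vertex graphs, where $H$ has VC~dimension at most $d$, and
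  let $\epsilon>0$. A bijection $\phi\colon V(G)\to V(H)$ satisfying
  $\cost(\phi)\le\ged(G,H)+\epsilon n^2$ can be computed deterministically in
  time $n^{O(\epsilon^{-2}d)}$.
\end{theorem}

The proof in \cite{DGNN26} has four steps. It bounds the VC~dimension of a set
system on $V(G)\times V(H)$, guesses a small sample of an optimal bijection,
solves a linear program built from the sample, and rounds the solution. The
last step is the hard one. It relies on the rounding theorem of \cite{AFK02},
which converts a fractional matching into an almost perfect matching while
nearly preserving all $\Theta(n^2)$ constraints of the program, by a randomised
procedure that then has to be derandomised.

We keep only the guessing step. Write the cost as $Q(\phi,\phi)$ for a
symmetric bilinear form $Q$ on matrices, and let $\pi$ be an optimal bijection.
Then
\begin{equation}\label{eq:squares}
  Q(\phi,\phi)-Q(\pi,\pi)=Q(\phi+\pi,\phi-\pi).
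\end{equation}
The right-hand side is half the rate at which the function
$x\mapsto Q(x+\pi,x+\pi)$ decreases as $x$ leaves $\phi$ in the direction of
$\pi$. So a \emph{local} minimum of this shifted function should be a
\emph{global} minimum of the cost. We do not know $\pi$, but a sample $\alpha$
of it serves almost as well. The whole algorithm is therefore as follows. For
every possible sample $\alpha$, keep changing $O(1/\epsilon)$ values of $\phi$
as long as this noticeably decreases $Q(\phi+\alpha,\phi+\alpha)$; then output
the cheapest bijection obtained. The only outside fact in the analysis is the
textbook sampling bound for set systems of bounded VC~dimension, a version of
which is also used in \cite{DGNN26}.

Both \cite{AFK02} and \cite{DGNN26} also treat the \emph{quadratic assignment
problem} (QAP). Its input consists of rational coefficients $c(v,v',w,w')$ with
indices in $[n]\coloneqq\{1,\dots,n\}$, and it asks for a bijection
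$\phi\colon[n]\to[n]$ minimising
\[
  \cost_c(\phi)\coloneqq\sum_{v,w\in[n]}c(v,\phi(v),w,\phi(w)).
\]
The instance is \emph{$B$-bounded} if its coefficients lie in $[-B,B]$; its
VC~dimension is defined in Section~\ref{sec:vc}. The next result strengthens
\cite[Theorem~1.2]{DGNN26}, which has $d+\log(B/\epsilon)$ in place of $d$.

\begin{theorem}\label{thm:qap}
  Let $c$ be a $B$-bounded QAP instance of VC~dimension at most $d$, and let
  $\epsilon>0$. A bijection $\phi$ satisfying
  $\cost_c(\phi)\le\min_\pi\cost_c(\pi)+\epsilon n^2$ can be computed
  deterministically in time $n^{O(B^2\epsilon^{-2}d)}$.
\end{theorem}

Here $c$ need not be symmetric. For this reason alone, the proof of
Theorem~\ref{thm:qap} uses a linear program, a variant of the one in
\cite{AFK02}. Its solution is rounded by the same local search.

Several of our ingredients have a history. Enumerating samples of an optimal
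solution is a standard technique for dense problems \cite{AKK99,AFK02}, and
controlling their size by the VC~dimension is the idea of \cite{DGNN26}.
Cutting long alternating cycles into short pieces, as we do in the analysis,
is also a step of the rounding procedure in \cite{AFK02}. Local search on a
modified objective is known as \emph{non-oblivious} local search
\cite{KMSV98}. Finally, the seeded graph matching heuristic of Fishkind et al.\
\cite{FAP19} locally optimises the edit cost given some known pairs, each of
which counts as one vertex. Our contribution is to observe that, when the
sample is given the same total weight as the entire bijection,
\eqref{eq:squares} makes every local minimum nearly optimal.

\section{Preliminaries}

We assume $n\ge2$, $d\ge1$ and $\epsilon\le1$, or $\epsilon\le B$ when a bound
$B$ is given. Running times omit factors polynomial in the bit length of the
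input numbers.

\paragraph{Graphs.}
Graphs are simple and undirected and have vertex set $[n]$. The set of
neighbours of $v$ in $G$ is $N_G(v)$, and $\symdiff$ stands for symmetric
difference. An \emph{edge-weighted} graph $G$ is given by a symmetric function
$\omega_G\colon[n]^2\to\mathbb Q$ that vanishes on non-edges. For two such
graphs we put
$\cost(\phi)\coloneqq\sum_{v,w}|\omega_G(v,w)-\omega_H(\phi(v),\phi(w))|$, and
$\ged(G,H)$ is again the least cost of a bijection.

\paragraph{Distributions and Samples.}
For $x\in\mathbb R^{n\times n}$, let $\|x\|\coloneqq\sum_{v,v'}|x(v,v')|$. We
call $x$ a \emph{distribution} if its entries are nonnegative and $\|x\|=1$.
We identify a bijection $\phi\colon[n]\to[n]$ with the distribution that puts
mass $1/n$ on each pair $(v,\phi(v))$. Sums and differences of bijections are
always meant in this sense.

An \emph{$m$-sample} is a distribution obtained by putting mass $1/m$ on each
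of $m$ pairs, with repetitions allowed. There are at most $n^{2m}$ of them. A
\emph{random $m$-sample of a bijection $\pi$} uses the pairs $(w_i,\pi(w_i))$,
where $w_1,\dots,w_m\in[n]$ are independent and uniform.

\paragraph{Quadratic Assignment Problems.}
A coefficient function $c\colon[n]^4\to[0,1]$ defines the bilinear form
\[
  Q(x,y)\coloneqq\sum_{v,v',w,w'}c(v,v',w,w')\,x(v,v')\,y(w,w').
\]
It satisfies $|Q(x,y)|\le\|x\|\,\|y\|$ and $\cost_c(\phi)=n^2Q(\phi,\phi)$. We
call $c$ \emph{symmetric} if $c(v,v',w,w')=c(w,w',v,v')$ for all indices, in
which case $Q(x,y)=Q(y,x)$.

\begin{example}[\cite{AFK02}]\label{ex:ged}
  For graphs $G,H$, let $c(v,v',w,w')$ be $1$ if exactly one of $w\in N_G(v)$
  and $w'\in N_H(v')$ holds, and $0$ otherwise. This function is symmetric, and
  the edit cost of a bijection is $\cost(\phi)=\frac12n^2Q(\phi,\phi)$.
\end{example}

\section{VC~Dimension}\label{sec:vc}

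The purpose of this section is to show that a bijection can be replaced by a
small sample in the second argument of $Q$.

\paragraph{Basics.}
A family $\mathcal H$ of sets \emph{shatters} a set $S$ if every subset of $S$
has the form $X\cap S$ with $X\in\mathcal H$. Its \emph{VC~dimension} is the
largest size of a shattered set. We use the following classical bound; its
standard proof is recalled in Appendix~\ref{app:sampling}.

\begin{lemma}[{see \cite[Section~8.3]{Ver18}}]\label{lem:vc}
  There is an absolute constant $C\in\mathbb N$ such that, for every nonempty
  family $\mathcal H\subseteq2^{[n]}$ of VC~dimension at most $d$ and
  independent uniform $w_1,\dots,w_m\in[n]$,
  \[
    \Ex\max_{X\in\mathcal H}
      \left|\frac{|X|}{n}-\frac{|\{i\mid w_i\in X\}|}{m}\right|
    \le C\sqrt{d/m}.
  \]
\end{lemma}

To measure sampling errors, we define for $z\in\mathbb R^{n\times n}$
\begin{equation}\label{eq:def-delta}
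  \Delta_c(z)\coloneqq\frac1n\sum_{v}\max_{v'}
     \Big|\sum_{w,w'}c(v,v',w,w')\,z(w,w')\Big|.
\end{equation}
If $x$ is a distribution all of whose rows sum to $1/n$, for instance a
bijection, then clearly
\begin{equation}\label{eq:delta}
  |Q(x,z)|\le\Delta_c(z).
\end{equation}

\paragraph{Graphs.}
The VC~dimension of a graph $H$ is that of the family
$\{N_H(v')\mid v'\in[n]\}$.

\begin{lemma}\label{lem:sample}
  Let $c$ be as in Example~\ref{ex:ged}, where $H$ has VC~dimension at most
  $d$. For every bijection $\pi$, a random $m$-sample $\alpha$ of $\pi$
  satisfies
  \begin{equation}\label{eq:sample}
    \Ex\Delta_c(\pi-\alpha)\le C\sqrt{d/m}.
  \end{equation}
\end{lemma}
\begin{proof}
  Fix $v$, and for $v'\in[n]$ let
  $X_{v'}\coloneqq\{w\mid c(v,v',w,\pi(w))=1\}$. Then
  $X_{v'}=N_G(v)\symdiff\pi^{-1}(N_H(v'))$. Neither renaming the elements nor
  taking the symmetric difference with a fixed set affects the VC~dimension,
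  so $\{X_{v'}\mid v'\in[n]\}$ has VC~dimension at most $d$.

  For $z=\pi-\alpha$, the inner sum in \eqref{eq:def-delta} equals
  $|X_{v'}|/n-|\{i\mid w_i\in X_{v'}\}|/m$. Now apply Lemma~\ref{lem:vc} and
  average over $v$.
\end{proof}

\paragraph{Weighted Graphs and QAPs.}
The rest of this section is not needed for Theorem~\ref{thm:ged}. We adopt the
definitions of \cite{DGNN26}. An edge-weighted graph $H$ has VC~dimension at
most $d$ if, for every $t\in\mathbb R$, the sets
$N_H^t(v')\coloneqq\{w'\mid\omega_H(v',w')>t\}$ with $v'\in[n]$ form a family
of VC~dimension at most $d$. A QAP instance has VC~dimension at most $d$ if,
for every $t$, the same is true of the sets $\{(w,w')\mid c(v,v',w,w')>t\}$
with $v,v'\in[n]$. Its VC~dimension is \emph{weakly bounded by $d$} if, for
every $t$ and every bijection $\pi$, it is true of the sets
$\{w\mid c(v,v',w,\pi(w))>t\}$ with $v,v'\in[n]$. Restricting to the pairs
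$(w,\pi(w))$ shows that the first condition on a QAP implies the second.

\begin{lemma}\label{lem:sample-weighted}
  The bound \eqref{eq:sample} also holds in the following two cases:
  \begin{enumerate}
    \item[(a)] $c\colon[n]^4\to[0,1]$ has VC~dimension weakly bounded by $d$;
    \item[(b)] $c(v,v',w,w')=|\omega_G(v,w)-\omega_H(v',w')|/(2B)$, where all
      weights lie in $[-B,B]$ and $H$ has VC~dimension at most $d$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In case (a), let $c_t$ be the indicator of $c>t$, so that
  $c=\int_0^1c_t\,dt$. In case (b), let $c_t(v,v',w,w')$ indicate that exactly
  one of $w\in N_G^t(v)$ and $w'\in N_H^t(v')$ holds, so that
  $c=\frac1{2B}\int_{-B}^Bc_t\,dt$.

  For fixed $t$ and $v$, define the sets $X_{v'}$ from $c_t$ as in the proof of
  Lemma~\ref{lem:sample}. They form a family of VC~dimension at most $d$: in
  case (a) by assumption, and in case (b) because
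  $X_{v'}=N_G^t(v)\symdiff\pi^{-1}(N_H^t(v'))$. So that proof gives
  \eqref{eq:sample} for every $c_t$. By the triangle inequality, $\Delta_c(z)$
  is at most the average of $\Delta_{c_t}(z)$ over $t$, and the lemma follows
  by taking expectations.
\end{proof}

\section{Approximation by Local Search}

We first make precise in what sense a local minimum of the shifted cost admits
no direction of descent. No assumption on the VC~dimension is needed for this.

\begin{lemma}\label{lem:local}
  Given a symmetric $c\colon[n]^4\to[0,1]$, a distribution $y$ and a positive
  integer $k$ with $k^2\le n$, one can compute in time $n^{O(k)}$ a bijection
  $\phi$ such that
  \[
    Q(\phi+y,\phi-\pi)\le\frac{11}{k}\qquad\text{for every bijection }\pi.
  \]
\end{lemma}
\begin{proof}
  Let $F(\phi)\coloneqq Q(\phi+y,\phi+y)$, and start with any bijection $\phi$.
  As long as there is a bijection $\psi$ that differs from $\phi$ in at most
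  $k$ places and has $F(\psi)<F(\phi)-1/n^2$, replace $\phi$ by $\psi$. Since
  $0\le F\le4$, there are at most $4n^2$ replacements, and each search examines
  at most $n^{2k}$ candidates. Let $\phi$ be the final bijection, and let $\pi$
  be arbitrary.

  We first modify $\pi$ so that it differs from $\phi$ only along short cycles.
  Consider a cycle $(v_1,\dots,v_\ell)$ of the permutation $\phi^{-1}\circ\pi$,
  so that $\pi(v_j)=\phi(v_{j+1})$ with indices modulo $\ell$. If $\ell>k$,
  split it into $\ceil{\ell/k}\le2\ell/k$ intervals of at most $k$ elements,
  and close each interval $v_a,\dots,v_b$ by changing the image of $v_b$ to
  $\phi(v_a)$. Doing so for all cycles yields a bijection $\tau$ and a
  partition $Z_1,\dots,Z_r$ of $[n]$ with $|Z_i|\le k$ and
  $\tau(Z_i)=\phi(Z_i)$. At most $2n/k$ images were changed, so
  $\|\tau-\pi\|\le4/k$. As $\|\phi+y\|=2$, we get
  \begin{equation}\label{eq:cut}
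    Q(\phi+y,\tau-\pi)\le\frac8k.
  \end{equation}

  Let $\psi_i$ be the bijection that agrees with $\tau$ on $Z_i$ and with
  $\phi$ elsewhere, and let $z_i\coloneqq\psi_i-\phi$. Then
  $\sum_iz_i=\tau-\phi$ and $Q(z_i,z_i)\le(2|Z_i|/n)^2\le4k|Z_i|/n^2$. The
  search did not move to $\psi_i$, so
  \[
    -\frac1{n^2}\le F(\psi_i)-F(\phi)=2Q(\phi+y,z_i)+Q(z_i,z_i).
  \]
  Summing over the $r\le n$ parts gives
  \begin{equation}\label{eq:stuck}
    Q(\phi+y,\phi-\tau)\le\frac{1+4k}{2n}\le\frac3k.
  \end{equation}
  It remains to add \eqref{eq:cut} and \eqref{eq:stuck}.
\end{proof}

Taking for $y$ a sample of an optimal bijection gives the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:ged}]
  Let $c$ be as in Example~\ref{ex:ged}, and set
  \begin{equation}\label{eq:parameters}
    k\coloneqq\ceil{22/\epsilon},\qquad m\coloneqq\ceil{16C^2d/\epsilon^2}.
  \end{equation}
  If $n<k^2$, try all $n!\le n^{k^2}$ bijections. Otherwise, apply
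  Lemma~\ref{lem:local} with $y=\alpha$ for every $m$-sample $\alpha$, and
  output the cheapest of the resulting bijections. The running time is
  $n^{O(k^2+m)}=n^{O(\epsilon^{-2}d)}$.

  Let $\pi$ be optimal. By \eqref{eq:sample}, some $m$-sample $\alpha$ has
  $\Delta_c(\pi-\alpha)\le\epsilon/4$. Let $\phi$ be the bijection computed for
  this $\alpha$. By the symmetry of $Q$, Lemma~\ref{lem:local} and
  \eqref{eq:delta},
  \begin{align*}
    Q(\phi,\phi)-Q(\pi,\pi)
      &=Q(\phi+\alpha,\phi-\pi)+Q(\phi-\pi,\pi-\alpha)\\
      &\le\frac{11}k+2\Delta_c(\pi-\alpha)\le\epsilon.
  \end{align*}
  Hence $\cost(\phi)\le\ged(G,H)+\epsilon n^2$.
\end{proof}

\begin{remark}
  The algorithm need not be told $d$. Subsets of shattered sets are shattered,
  so testing vertex sets in order of increasing size finds the VC~dimension in
  time $n^{O(d)}$. The same applies below. There are only polynomially many
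  relevant thresholds $t$, and for the weak bound one tests each set together
  with all possible restrictions of $\pi$ to it.
\end{remark}

To obtain $Q(\phi,\phi)\le Q(\pi,\pi)+\epsilon$, we used only that
$c\colon[n]^4\to[0,1]$ is symmetric and satisfies \eqref{eq:sample}. Both hold
for the function in Lemma~\ref{lem:sample-weighted}(b), for which
$\cost(\phi)=2Bn^2Q(\phi,\phi)$. Running the algorithm with accuracy
$\epsilon/(2B)$ thus gives the weighted version.

\begin{corollary}
  Let $G,H$ be $n$-vertex graphs with edge weights in $[-B,B]$, where $H$ has
  VC~dimension at most $d$. A bijection $\phi$ satisfying
  $\cost(\phi)\le\ged(G,H)+\epsilon n^2$ can be computed in time
  $n^{O(B^2\epsilon^{-2}d)}$.
\end{corollary}

Symmetric QAPs can be handled in the same way. For general QAPs, a sample is
only guaranteed to represent $\pi$ in the second argument of $Q$. We therefore
first turn the sample into a good fractional solution, and use that as the
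shift $y$.

\begin{proof}[Proof of Theorem~\ref{thm:qap}]
  We only assume that the VC~dimension is weakly bounded by $d$. After
  replacing $c$ by $(c+B)/(2B)$ and $\epsilon$ by $\epsilon/(2B)$, the
  coefficients lie in $[0,1]$. Let $\pi$ be optimal. We have to find $\phi$
  with $Q(\phi,\phi)\le Q(\pi,\pi)+\epsilon$ in time $n^{O(\epsilon^{-2}d)}$.
  Choose $k,m$ as in \eqref{eq:parameters}. As before, we may assume
  $n\ge k^2$, and we try all $m$-samples and keep the best result. By
  Lemma~\ref{lem:sample-weighted}(a), it suffices to succeed for a sample
  $\alpha$ with $\Delta_c(\pi-\alpha)\le\epsilon/4$.

  Among the distributions whose rows and columns all sum to $1/n$, compute an
  $x$ minimising
  \[
    U(x)\coloneqq Q(x,\alpha)+\Delta_c(x-\alpha).
  \]
  With one extra variable for each maximum in \eqref{eq:def-delta}, this is a
  linear program of polynomial size. Using \eqref{eq:delta} twice, we obtain
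  \[
    Q(x,x)\le U(x)\le U(\pi)\le Q(\pi,\pi)+2\Delta_c(\pi-\alpha)
      \le Q(\pi,\pi)+\frac\epsilon2.
  \]
  Now apply Lemma~\ref{lem:local} with $y=x$ to the coefficients of the
  symmetric form $\bar Q(a,b)\coloneqq\frac12(Q(a,b)+Q(b,a))$. It returns
  $\phi$ with $\bar Q(\phi+x,\phi-\sigma)\le\epsilon/2$ for all bijections
  $\sigma$. By Birkhoff's theorem \cite{Bir46}, every doubly stochastic matrix
  is a convex combination of permutation matrices, so $x$ is a convex
  combination of bijections $\sigma$. Therefore
  \[
    Q(\phi,\phi)-Q(x,x)=\bar Q(\phi+x,\phi-x)\le\frac\epsilon2.\qedhere
  \]
\end{proof}

\section{Concluding Remarks}

Once a sample of an optimal bijection has been guessed, local search suffices
to approximate the edit distance. Since no $n$-vertex graph has VC~dimension
above $\log_2n$, this also reproves the quasipolynomial bound of \cite{AFK02}
for edit distance. It does not reprove their rounding theorem, which preserves
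many linear constraints at once. The simplification is possible because only a
single quadratic function has to be controlled.

We have not addressed the results of \cite{DGNN26} on the Weisfeiler--Leman
algorithm. They concern the task of telling isomorphic graphs from graphs at
edit distance at least $\epsilon n^2$, for which Pikhurko and Verbitsky
\cite{PV26} have since shown that this algorithm needs logarithmic dimension.
To our knowledge, it is still open whether the task can be solved in polynomial
time for each fixed $\epsilon$.

\appendix

\section{The sampling bound}\label{app:sampling}

For the reader's convenience, we recall the textbook proof of
Lemma~\ref{lem:vc} (see \cite{Dud78,Ver18}); nothing in this appendix is new.
It uses two elementary facts. By the Sauer--Shelah lemma \cite{Sau72}, for
$s\ge d$ a family of VC~dimension at most $d$ has at most $(es/d)^d$ distinct
intersections with any set of at most $s$ elements. By Massart's lemma
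\cite{Mas00}, if $D\subseteq\mathbb R^m$ is a finite nonempty set of vectors of
Euclidean length at most $R$ and $\xi\in\{-1,1\}^m$ is uniform, then
$\Ex\max_{a\in D}|\langle\xi,a\rangle|\le R\sqrt{2\ln(2|D|)}$.

\begin{proof}[Proof of Lemma~\ref{lem:vc}]
  Let $w'_1,\dots,w'_m$ be an independent copy of the sample. Since
  $|X|/n=\Ex\mathbf 1_X(w'_i)$, the expectation to be bounded is at most
  \[
    \frac1m\Ex\max_{X\in\mathcal H}
      \Big|\sum_i\big(\mathbf 1_X(w'_i)-\mathbf 1_X(w_i)\big)\Big|
    \le\frac2m\Ex\max_{X\in\mathcal H}\Big|\sum_i\xi_i\mathbf 1_X(w_i)\Big|.
  \]
  The inequality follows by exchanging $w_i$ and $w'_i$ whenever $\xi_i=-1$ and
  using the triangle inequality. Fix the $w_i$, and let $A\subseteq\{0,1\}^m$
  consist of the vectors $(\mathbf 1_X(w_i))_{i\in[m]}$ with $X\in\mathcal H$.
  It suffices to show $\Ex\max_{a\in A}|\langle\xi,a\rangle|=O(\sqrt{dm})$.

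  For $j\ge0$, let $A_j$ be a maximal subset of $A$ whose members pairwise
  differ in more than $2^{-j}m$ coordinates. Then $|A_0|=1$, and $A_J=A$ for
  large $J$. Write $|A_j|=e^{du}$. We claim that $u\le2j+6$, and may assume
  $u\ge1$. Two distinct members of $A_j$ agree on $s\coloneqq\ceil{2^{j+1}du}$
  independent uniform coordinates with probability at most
  $(1-2^{-j})^s\le|A_j|^{-2}$. So some choice of $s$ coordinates separates all
  pairs, and the Sauer--Shelah lemma gives $e^u\le es/d\le e2^{j+2}u$. Hence
  $u/2\le u-\ln u\le j+3$, as claimed.

  For $j\ge1$, by maximality every $a\in A_j$ has a parent $p_j(a)\in A_{j-1}$
  that differs from it in at most $2^{1-j}m$ coordinates. Following parents
  expresses each $a\in A$ as the member of $A_0$ plus one vector from each of
  the sets $D_j\coloneqq\{b-p_j(b)\mid b\in A_j\}$, $j\in[J]$. The member of
  $A_0$ contributes at most $\sqrt m$ in expectation. Applying Massart's lemma
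  to each $D_j$ therefore yields
  \[
    \Ex\max_{a\in A}|\langle\xi,a\rangle|
      \le\sqrt m+\sum_{j\ge1}\sqrt{2^{1-j}m}\,\sqrt{2d(2j+7)}
      =O(\sqrt{dm}).\qedhere
  \]
\end{proof}

\end{document}
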